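\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vare}{\varepsilon}
\newcommand{\lo}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Chaos in the planar free field]{The sharp rate of disorder chaos\\ in the planar Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete Gaussian free field on an $N\times N$ box is chaotic in the sense of Chatterjee: a small perturbation of the field sends its maximizer far away. We determine the rate of this phenomenon up to multiplicative constants. Two fields with correlation $\rho\in(0,1)$ have the same maximizer with probability of order
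\[
N^{-2\frac{1-\rho}{1+\rho}}\,(\log N)^{\frac{3}{1+\rho}-1-\frac{\pi}{\arccos(-\rho)}}.
\]
We also find the order of the probability that the two maximizers lie at any given distance scale, and we control the estimates uniformly as $\rho\to1$. It follows that the mean overlap of the maximizers decays like $(1-\rho)^{-1/2}$, whereas the variance of the maximum only gives the bound $(1-\rho)^{-1}$. The proof localizes the joint profile of the two fields around a common peak inside a wedge, whose opening produces the last term of the logarithmic exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The discrete Gaussian free field (DGFF) in a finite set $A\subset\Z^2$ is the centered Gaussian field $h^A$ which vanishes outside $A$ and whose covariance $G_A$ is the Green function of simple random walk killed on leaving $A$. We multiply the usual Green function by $\pi/(2\log 2)$, so that each dyadic scale contributes one unit of variance. Let $V_N=(0,N)^2\cap\Z^2$ and $h=h^{V_N}$. Let $\tilde h$ be an independent copy of $h$, and perturb $h$ by setting
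\[
h_t=e^{-t}h+\sqrt{1-e^{-2t}}\,\tilde h,\qquad t>0 .
\]
Then $h_t$ is again a DGFF, and its correlation with $h$ is $\rho=e^{-t}$. We write $M_N$ for the maximum of $h$, and $X$, $X_t$ for the almost surely unique maximizers of $h$, $h_t$.

Much is known about a single field. Bolthausen, Deuschel and Giacomin \cite{BDG} found the leading order of $M_N$. Bramson and Zeitouni \cite{BZ} proved that $M_N-m_{\log_2N}$ is tight, where
\begin{equation}\label{m}
m_s=\beta s-\frac{3}{2\beta}\log s,\qquad \beta=2\sqrt{\log 2},
\end{equation}
and convergence in law is due to Bramson, Ding and Zeitouni \cite{BDZ}. Two near-maximal points are either at microscopic or at macroscopic distance. This was shown by Ding and Zeitouni \cite{DZ}, after the corresponding result of Arguin, Bovier and Kistler \cite{ABK} for branching Brownian motion. Biskup and Louidor \cite{BL1,BL2} identified the extremal process and proved a local limit theorem for $X$.

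The joint law of $X$ and $X_t$ is the subject of \emph{disorder chaos}. Its mathematical study goes back to Chatterjee \cite{Cha1,Cha2}, who introduced the mean overlap
\[
R_N(t)=\E\,G_{V_N}(X,X_t).
\]
Roughly speaking, this is the mean number of dyadic scales which the two maximizers share. He showed that $R_N(t)\le \Var(M_N)/(1-e^{-t})$ and that $\Var(M_N)=o(\log N)$, so that the DGFF is chaotic. Ding \cite{Ding} later proved that the variance is of order one. Hence
\begin{equation}\label{old}
R_N(t)\le C\min\{t^{-1},\log N\},\qquad 0<t\le 1 ,
\end{equation}
and no better estimate of the variance can improve on this. The scale $t\asymp1/\log N$ in \eqref{old} also appears in the invariance principle of \cite{BL1}. We are not aware of any result giving the true order of $R_N(t)$ beyond that scale, or the probability that the maximizer survives a fixed amount of noise. (Chaos in temperature is absent, as Pain and Zindy \cite{PZ} proved.)

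A natural point of comparison is a field of $N^2$ independent Gaussians. There the probability that $X=X_t$ is the noise stability of the plurality rule. For fixed $\rho$ it is of order
\begin{equation}\label{iid}
N^{-2\frac{1-\rho}{1+\rho}}\,(\log N)^{-\frac{\rho}{1+\rho}},
\end{equation}
see \cite{KPW,KKMO}. By Borell's inequality \cite{Borell}, no partition of Gaussian space into cells of measure of order $N^{-2}$ is more stable than this, up to a constant. Since the maximizer of the DGFF is spread over order $N^2$ sites, \eqref{iid} is the bound which general principles suggest.

In this paper we determine the correct orders. Neither \eqref{old} nor \eqref{iid} is sharp: $t^{-1}$ has to be replaced by $t^{-1/2}$, and the power of the logarithm in \eqref{iid} by an exponent which involves the angle $\arccos(-\rho)$.

\section{Main results}\label{sec:main}
Throughout, $N\ge2^{12}$. We fix $\vare\in(0,1]$ and let $0<t\le1/\vare$. The constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $\vare$ and on any parameter shown as a subscript. In particular they do not depend on $t$. We write $|\cdot|$ for the supremum norm and $\lo s=1+\log s$, and we set
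\begin{equation}\label{param}
\rho=e^{-t},\qquad \kappa=\frac{1-\rho}{1+\rho},\qquad \theta=\arccos(-\rho),\qquad \nu=\frac\pi\theta\in(1,2).
\end{equation}

\subsection{The displacement of the maximizer}
Our first result gives the probability that the maximizer does not move.

\begin{teor}[Survival of the maximizer]\label{t:same}
We have
\[
\PP[X=X_t]\asymp N^{-2\kappa}\,\frac{(\log N)^{\frac3{1+\rho}-\nu-\frac12}}{\sqrt{1+t\log N}} .
\]
\end{teor}

For fixed $t$ this is the formula in the abstract. It is smaller than \eqref{iid} by the factor $(\log N)^{2/(1+\rho)-\nu}$, and this exponent is negative because $\frac2\pi\arcsin\rho<\rho$. For instance, when $\rho=1/2$ the probability is of order $N^{-2/3}(\log N)^{-1/2}$, against $N^{-2/3}(\log N)^{-1/3}$ for independent variables.

Theorem \ref{t:same} is the microscopic end of a formula which holds at all distances. For $1\le r\le N$ let
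\begin{equation}\label{Psi}
\Psi(r)=\Big(\frac rN\Big)^{2\kappa}\Big(\frac{\lo N}{\lo r}\Big)^{\frac3{1+\rho}}\frac{\lo{N/r}^{-\nu-\frac12}}{\sqrt{1+t\lo{N/r}}} .
\end{equation}
Thus Theorem \ref{t:same} says that $\PP[X=X_t]\asymp\Psi(1)$.

\begin{teor}[Distance between the maximizers]\label{t:dist}
For every integer $1\le r\le N$,
\[
\PP\big[r\le|X-X_t|<2r\big]\le C\,\Psi(r).
\]
If $r\le2^{-12}N$ and $t\lo r\ge\vare$, this probability is also at least $c\,\Psi(r)$.
\end{teor}

For fixed $t$ we may take $\vare\le\min\{t,1/t\}$, and then the condition $t\lo r\ge\vare$ is void. Some such condition is needed in general, since $X_t=X$ with probability tending to one as $t\to0$ with $N$ fixed. For fixed $t$, small $\delta$ and large $N$, the maximizers are at distance about $\delta N$ with probability of order $\delta^{2\kappa}|\log\delta|^{-1-\nu}$. For weak noise the decay sets in much later: if $1\ll k\ll1/t\ll\log N$, they are at distance about $2^{-k}N$ with probability of order $k^{-3/2}$.

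\subsection{The overlap and the Wiener spectrum}
The heavy tail $k^{-3/2}$, cut off at $k\approx1/t$, determines the overlap.

\begin{teor}[The rate of chaos]\label{t:overlap}
For $0<t\le1$, with absolute constants,
\[
R_N(t)\asymp\frac{1+N^{-t}\sqrt{\log N}}{\sqrt{t+1/\log N}} .
\]
In particular, $R_N(t)\asymp t^{-1/2}$ for $\frac{\log\log N}{2\log N}\le t\le1$.
\end{teor}

The second term of the numerator is the contribution of the event $\{X=X_t\}$. The theorem also describes how the bounded variance of $M_N$ is distributed among the Wiener chaoses. Let $w_j$ be the variance of the projection of $M_N$ on the $j$-th chaos of $h$.

\begin{cor}[The spectrum of the maximum]\label{c:spec}
For integers $1\le J\le\log N/\log\log N$, with absolute constants, $\sum_{j=1}^Jj\,w_j\asymp\sqrt J$.
\end{cor}

\subsection{Localization in a wedge}
All these statements follow from one local estimate. Let $\Lambda(x,s)=\{y\in\Z^2:|y-x|<s\}$, and let $d(x)$ be the distance from $x$ to $\Z^2\setminus V_N$. For an integer $r\ge1$, call $x_1,x_2\in V_N$ an \emph{$r$-admissible pair} if either $r/2\le|x_1-x_2|\le3r$, or $r=1$ and $x_1=x_2$. For $a=1,2$ put
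\[
U_a=\Lambda(x_a,r/16),\qquad \widehat U_a=\Lambda(x_a,r/8).
\]
When $r=1$, both boxes reduce to $\{x_a\}$.

\begin{teor}[Local estimate]\label{t:local}
Let $1\le r\le2^{-12}N$ be an integer and let $x_1,x_2$ be $r$-admissible.
\begin{enumerate}
\item[(a)] $\PP[X\in U_1,\ X_t\in U_2]\le C\,(r/N)^2\,\Psi(r)$.
\item[(b)] If $d(x_1)\ge N/4$, and if $x_1=x_2$ or $t\lo r\ge\vare$, then
\[
\PP[X\in\widehat U_1,\ X_t\in\widehat U_2]\ge c\,(r/N)^2\,\Psi(r).
\]
\end{enumerate}
\end{teor}

Here is the heuristic picture, for $r=1$ and fixed $t$. Let $n=\log_2N$. If both fields are maximal at $x$, both must reach the height $m_n$ there. This costs $(N^{-4}n^3)^{1/(1+\rho)}$ in the Gaussian exponent. Moreover, in each field the point $x$ must beat the best point of each of the $n$ dyadic annuli around it. The two leads over the $j$-th annulus behave like the coordinates of a planar random walk at time $j$. This walk must stay in the positive quadrant and end near the corner. Its coordinates have correlation $\rho$, so the linear map which makes it isotropic turns the quadrant into a wedge of opening $\theta$. Such an excursion has probability of order $n^{-1-\nu}$. Multiplying the two factors and summing over $x$ gives Theorem \ref{t:same}.

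The maxima over the annuli fluctuate, so the true boundary of the wedge is random. We replace it by two deterministic power-law envelopes. The walk is confined by the outer one for the upper bound. For the lower bound, entropic repulsion keeps it beyond the inner one at a bounded cost. This use of envelopes is due to Bramson \cite{Bramson} and to Arguin, Bovier and Kistler \cite{ABK}, for a one-dimensional bridge. The concentric decomposition of the DGFF, and its control by a single random variable, are adapted from Biskup and Louidor \cite{BL2}. The exponent $\pi/\theta$ goes back to Spitzer \cite{Spitzer}, and a link between simultaneous maxima of correlated Brownian motions and cones was observed by Cator \cite{Cator}.

Two further ingredients are needed. The first is a pair of envelope estimates in a wedge which remain sharp as the wedge opens to a half-plane (Section \ref{sec:wedge}). The second is a shift of the field which turns near-maximizers into maximizers, at a cost that stays bounded when the two fields are almost equal (Section \ref{sec:lower}). In Section \ref{sec:proofs} we deduce the main results from Theorem \ref{t:local}, which is proved in Section \ref{sec:loc}. All our estimates are up to constants, and we do not address the convergence of the ratios.

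\section{Some properties of Brownian motion in a wedge}\label{sec:wedge}
For $z=(z^1,z^2)\in\R^2$ let $\ul z=\min\{z^1,z^2\}$, and let $\one=(1,1)$. Let $B$ be a planar Brownian motion started at $0$, with covariance matrix $\Sigma=\left(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right)$ per unit time. The linear map
\[
\zeta(z)=\frac{z^1+z^2}{\sqrt{2(1+\rho)}}+i\,\frac{z^1-z^2}{\sqrt{2(1-\rho)}}
\]
turns $B$ into a standard complex Brownian motion. It sends the quadrant $\{\ul z>0\}$ to the wedge $\{|\arg|<\theta/2\}$, and $z^1,z^2$ are the distances from $\zeta(z)$ to the lines bounding the wedge. Let $\|z\|$ be the modulus of $\zeta(z)$. Then $|z|\le\|z\|$ and $1\le\|\one\|\le\sqrt2$.

The function $u(z)=\operatorname{Re}\,\zeta(z)^\nu$ is harmonic for $B$ in the quadrant and vanishes on its boundary. If $\phi$ is the angle between $\zeta(z)$ and the nearest side of the wedge, then $u(z)=\|z\|^\nu\sin\nu\phi$ and $\ul z=\|z\|\sin\phi$. Hence, in the quadrant,
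\begin{equation}\label{u}
\ul z^{\,\nu}\le u(z)\le2\,\ul z\,\|z\|^{\nu-1},\qquad 0\le\partial_\one u(z)\le3\|z\|^{\nu-1},
\end{equation}
where $\partial_\one$ is the derivative along $\one$.

Let $f$ be a smooth function with $f(0)>0$ and $|f(s)|\le2\alpha\sqrt{1+s}$ for some $\alpha\ge1$. Let $Y_s=B_s+f(s)\one$, and let $\tau$ be the exit time of $Y$ from the quadrant. By It\^o's formula,
\begin{equation}\label{ito}
V(T):=\E[u(Y_T);\tau>T]=u(f(0)\one)+\int_0^Tf'(s)\,\E[\partial_\one u(Y_s);\tau>s]\,ds .
\end{equation}
By \eqref{u} and H\"older's inequality,
\begin{equation}\label{holder}
0\le\E[\partial_\one u(Y_s);\tau>s]\le C\alpha\,(1+s)^{(\nu-1)/2}\,\PP[\tau>s]^{7/8}.
\end{equation}
The next two lemmas rest on these formulas. For the use of harmonic functions in cones see \cite{DW}, and for the use of association with moving boundaries see \cite{DSW}.

\begin{lem}\label{l:up}
For $\alpha\ge1$ and $T\ge0$,
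\[
\PP\big[\ul B_s>-\alpha(1+s)^{1/4}\ \text{for all }s\le T\big]\le C\alpha^{16}(1+T)^{-\nu/2}.
\]
\end{lem}

\begin{proof}
Take $f(s)=\alpha(1+s)^{1/4}$. Then $V$ is nondecreasing and $1\le V(0)\le2\alpha^2$. All covariances of the Gaussian process $B$ are nonnegative. By Pitt's theorem \cite{Pitt}, increasing events of such a process are positively correlated. With \eqref{u}, this gives
\[
V(s)\ge s^{\nu/2}\,\PP[\tau>s,\ \ul B_s\ge\sqrt s]\ge c\,s^{\nu/2}\,\PP[\tau>s].
\]
Since $V\ge1$, we get $\PP[\tau>s]\le CV(s)(1+s)^{-\nu/2}$ for all $s\ge0$. Insert this in \eqref{holder} and use $\frac{\nu-1}2-\frac{7\nu}{16}\le-\frac38$. Then \eqref{ito} yields
\[
V'(s)\le C\alpha^2(1+s)^{-9/8}\,V(s)^{7/8}.
\]
Therefore $V^{1/8}\le C\alpha^2$, and the lemma follows.
\end{proof}

\begin{lem}\label{l:low}
There are absolute constants $\eta_0,\delta>0$ such that, for $T\ge1$, the following holds with probability at least $cT^{-\nu/2}$:
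\[
\ul B_s>\eta_0(1+s)^{1/4}-2\ \text{ for all }s\le T,\qquad \ul B_T\ge\delta\sqrt T-2,\qquad\|B_T\|\le\sqrt T/\delta .
\]
\end{lem}

\begin{proof}
Take $f(s)=2-\eta_0(1+s)^{1/4}$ with $\eta_0\le1$. Let $Y^0=B+2\cdot\one$, with exit time $\tau_0\ge\tau$. By Lemma \ref{l:up},
\begin{equation}\label{tau0}
\PP[\tau>s]\le\PP[\tau_0>s]\le C(1+s)^{-\nu/2}.
\end{equation}
So \eqref{ito} and \eqref{holder} give $V(T)\ge1-C\eta_0\ge3/4$, once $\eta_0$ is small.

We discard two parts of the expectation $V(T)$. Since $u$ is harmonic and homogeneous of degree $\nu$, the process $u(Y^0_s)(\|Y^0_s\|^2-(2+2\nu)s)$, stopped at $\tau_0$, is a martingale. Thus $\E[u(Y_T^0)\|Y^0_T\|^2;\tau_0>T]\le CT$. On $\{\tau>T\}$ we have $u(Y_T)\le u(Y^0_T)$. Hence, for $q\ge1$, the event $\{\|Y_T^0\|>q\sqrt T\}$ contributes at most $C/q^2$ to $V(T)$.

Off that event, $\|Y_T\|$ and $\|B_T\|$ are at most $(q+3)\sqrt T$. If also $\ul Y_T\le\delta\sqrt T$, then $u(Y_T)\le2\delta(q+3)T^{\nu/2}$ by \eqref{u}. By \eqref{tau0}, this case contributes at most $C\delta q$.

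Choose $q$ large and then $\delta\le1/(q+3)$ small, so that both contributions are at most $1/4$. The remaining event contributes at least $1/4$, and on it $u(Y_T)\le(q+3)^2T^{\nu/2}$. Its probability is therefore at least $cT^{-\nu/2}$, and it implies the three stated properties.
\end{proof}

We turn to excursions in discrete time. Let $k\ge1$. Let $S_0=0,S_1,\dots,S_k$ be a walk with independent centered Gaussian steps of covariance $\sigma_j^2\Sigma$, where $c\le\sigma_j^2\le C$. Put $d_j=1+\min\{j,k-j\}$ and
\[
Q(k)=(1+k)^{-\nu-1/2}(1+tk)^{-1/2}.
\]
The outer and the inner envelope define the events
\begin{align*}
\cA(\alpha)&=\big\{\ul S_j\ge-\alpha\,d_j^{1/4}\ \text{ for }0\le j\le k,\quad|S_k|\le\alpha\big\},\\
\cR&=\big\{\ul S_j\ge\eta\,d_j^{1/4}-3\ \text{ for }0\le j\le k,\quad|S_k|\le1\big\}.
\end{align*}

\begin{lem}[The two envelopes]\label{l:env}
For $\alpha\ge1$ we have $\PP[\cA(\alpha)]\le C\alpha^{34}Q(k)$. If $\eta>0$ is a small enough constant, then $\PP[\cR]\ge c\,Q(k)$.
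\end{lem}

\begin{proof}
For bounded $k$ we have $Q(k)\asymp1$, and both claims are clear (for the second, require $|S_j|\le1$ for all $j$). So let $k$ be large and $p=\lfloor k/3\rfloor$. Write $S_j=B_{T_j}$ with $T_j=\sigma_1^2+\dots+\sigma_j^2$. The walks $(S_j)_{j\le p}$ and $(S'_j)_{j\le p}$, where $S_j'=S_{k-j}-S_k$, are independent of each other and of the middle increment $S_{k-p}-S_p$. Moreover
\[
S_k=S_p-S'_p+(S_{k-p}-S_p).
\]

On $\cA(\alpha)$, both $\ul S_j$ and $\ul S'_j$ are at least $-2\alpha(1+j)^{1/4}$ for $j\le p$. The Brownian bridges on the intervals $[T_{j-1},T_j]$ are independent of $S$. With probability at least $c$, the $j$-th bridge is bounded by $j^{1/4}$ for every $j$. So Lemma \ref{l:up} shows that each of the two walks satisfies its constraint with probability at most $C\alpha^{16}k^{-\nu/2}$. Given the two walks, the middle increment must lie in a square of side $2\alpha$. The image of this square under $\zeta$ lies in a rectangle with sides $C\alpha$ and $C\alpha t^{-1/2}$, because $1-\rho\asymp t$. The probability is thus at most $C\alpha^2k^{-1/2}(1+tk)^{-1/2}$. The product of the three bounds is the first claim.

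For the second claim, impose the event of Lemma \ref{l:low} on both walks. This has probability at least $ck^{-\nu}$. Now $\|S_p\|,\|S_p'\|\le C\sqrt k$, so $\zeta(S_k)$ has conditional density at least $c/k$ on the disc of radius $2\sqrt k$. The set $\zeta(\{|z|\le1\})$ meets this disc in an area at least $c\min\{t^{-1/2},\sqrt k\}$. Hence $|S_k|\le1$ with conditional probability at least $ck^{-1/2}(1+tk)^{-1/2}$.

When this happens, the inequality in $\cR$ holds for $j\le p$ and $j\ge k-p$, provided $\eta$ is small. Also $\ul S_p$ and $\ul S_{k-p}$ are at least $c_1\sqrt k-3$ for some constant $c_1>0$. Between the times $p$ and $k-p$, the walk is the linear interpolation (in the time $T_j$) of these two points plus an independent Brownian bridge. With probability at least $c$ this bridge is bounded by $c_1\sqrt k/2$, and then $\cR$ occurs.
\end{proof}

Finally we allow random perturbations which may depend on the steps. Let $\omega_0,\dots,\omega_{k+1}$ be independent random elements, and suppose that the $j$-th step of $S$ is a function of $\omega_j$ for $1\le j\le k$. For $0\le j\le k$, let $\chi_j\ge0$ be a function of $(\omega_j,\omega_{j+1})$ with $\|\chi_j\|_{L^q}\le C_q$ for all $q<\infty$. Define
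\begin{equation}\label{K}
K=\max\Big\{1,\ \max_{0\le j\le k}\chi_j\,d_j^{-1/8}\Big\}.
\end{equation}

\begin{prop}\label{p:dec}
\begin{enumerate}
\item[(a)] Let $F\ge0$ be a function of $\omega_0$, $\omega_{k+1}$ and at most two other $\omega_j$. For $\alpha\ge1$ and $p>1$,
\[
\E[FK^{36};\cA(\alpha)]\le C_p\,\alpha^{34}\,Q(k)\,\|F\|_{L^p}.
\]
\item[(b)] There is a constant $K_0$ such that $\PP[\cR,\ K\le K_0]\ge c\,Q(k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F'\ge0$ depend on $\omega_0$, $\omega_{k+1}$ and $(\omega_j)_{j\in\mathcal J}$, where $\mathcal J\subset\{1,\dots,k\}$ has at most four elements. Let $\Xi$ be the sum of the norms of the steps with index in $\mathcal J$. Replace these steps by independent copies. The new walk has the law of $S$ and is independent of $(F',\Xi)$. The copies all have norm at most $1$ with probability at least $c$, independently of the $\omega_j$. If this happens and $S$ satisfies $\cA(\alpha)$, then the new walk satisfies $\cA(\alpha+4+\Xi)$. By Lemma \ref{l:env} and H\"older's inequality, for $p'>1$,
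\[
\E[F';\cA(\alpha)]\le C\,Q(k)\,\E[F'(\alpha+4+\Xi)^{34}]\le C_{p'}\,\alpha^{34}\,Q(k)\,\|F'\|_{L^{p'}}.
\]
Now $K^{36}\le1+\sum_jd_j^{-9/2}\chi_j^{36}$ and $\sum_jd_j^{-9/2}\le C$. Taking $F'=F$ and $F'=F\chi_j^{36}$, with $1<p'<p$, proves (a).

Since $\cR\subset\cA(3)$, part (a) gives $\PP[\cR,K>K_0]\le CK_0^{-36}Q(k)$. With Lemma \ref{l:env}, this proves (b).
\end{proof}

\section{The displacement of the maximizer -- proofs}\label{sec:proofs}
In this section we take Theorem \ref{t:local} for granted.

\begin{proof}[Proof of Theorems \ref{t:same} and \ref{t:dist}]
For Theorem \ref{t:same}, apply Theorem \ref{t:local} with $r=1$ and $x_1=x_2=x$. Sum (a) over $x\in V_N$, and (b) over those $x$ with $d(x)\ge N/4$.

The upper bound in Theorem \ref{t:dist} is trivial for $r>2^{-12}N$, where $\Psi(r)\asymp1$. Otherwise, choose a grid in $V_N$, of mesh comparable to $r$, such that every vertex is at distance less than $r/16$ from a grid point. If $r\le|X-X_t|<2r$, the grid points closest to $X$ and $X_t$ form an $r$-admissible pair. There are at most $C(N/r)^2$ such pairs, so (a) gives the bound.

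For the lower bound, let $x_1$ run through the points of $r\Z^2$ with $d(x_1)\ge N/4$, and put $x_2=x_1+(\lfloor3r/2\rfloor,0)$. The $c(N/r)^2$ or more events in (b) are then disjoint, and each implies $r\le|X-X_t|<2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:overlap}]
Take $\vare=1$. We use the standard bound $0\le G_{V_N}(y,z)\le C\lo{N/(1+|y-z|)}$, which is sharp up to a constant when $d(y),d(z)\ge N/8$; see \cite{LL,Biskup}. The events used for the lower bounds in the previous proof place both maximizers in that region. So, with $u_j=\lo{N/2^j}\Psi(2^j)$,
\begin{equation}\label{sum}
c\,u_0+c\sum_{j:\ t\lo{2^j}\ge1,\ 2^j\le2^{-12}N}u_j\ \le\ R_N(t)\ \le\ C\sum_{0\le j\le\log_2N}u_j .
\end{equation}
We also note that $t-t^3/12\le2\kappa\le t$ and $0\le\nu-1\le C\sqrt t$, and that
\begin{equation}\label{u0}
u_0=\frac{\lo N\,N^{-2\kappa}}{\sqrt{1+t\lo N}}\,\lo N^{\frac{3\kappa}2+1-\nu}.
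\end{equation}

If $t\lo N\le100$, then $u_0\asymp\lo N$, and trivially $R_N(t)\le C\lo N$. This proves the theorem in that case. Suppose from now on that $t\lo N>100$.

Consider first the terms with $2^j\ge\sqrt N$. With $k=\lo{N/2^j}$,
\[
u_j\asymp e^{-2\kappa k}\,k^{1/2-\nu}\,(1+tk)^{-1/2}\le Ce^{-tk/2}\,k^{-1/2}.
\]
These terms sum to at most $Ct^{-1/2}$. Those with $10\le k\le20/t$ occur on the left of \eqref{sum}. For them $u_j\asymp k^{-1/2}$, because $\sqrt t\,\log(20/t)$ is bounded. They contribute at least $ct^{-1/2}$.

For $2^j<\sqrt N$ we have $u_j\asymp u_0\,4^{\kappa j}(1+j)^{-3/(1+\rho)}$. The terms with $j\le10/t$ sum to at most $Cu_0$. For $j>10/t$, the right-hand side grows by a factor at least $e^{ct}$ at each step. The remaining terms therefore sum to at most $C/t$ times the value at $2^j\approx\sqrt N$, that is, to at most $Ct^{-1}\lo N^{-1/2}\le Ct^{-1/2}$.

We have shown that $R_N(t)\asymp t^{-1/2}+u_0$. If $t\le\lo N^{-1/2}$, then \eqref{u0} gives $u_0\asymp N^{-t}\sqrt{\lo N/t}$. If $t>\lo N^{-1/2}$, both of these quantities are bounded. In either case the theorem follows.
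\end{proof}

\begin{proof}[Proof of Corollary \ref{c:spec}]
The covariance of $\max h$ and $\max h_t$ is $\sum_jw_je^{-jt}$. By Gaussian integration by parts, as in \cite{Cha1}, its derivative in $t$ is $-e^{-t}R_N(t)$. Hence
\[
R_N(t)=\sum_{j\ge1}j\,w_j\,e^{-(j-1)t}.
\]
By Theorem \ref{t:overlap}, $\sum_{j\le J}jw_j\le eR_N(1/J)\le C\sqrt J$. Conversely, for $J\ge q\ge1$,
\[
R_N(q/J)\le\sum_{j\le J}jw_j+e^{-q/2}R_N\big(q/(2J)\big).
\]
If $q$ is a large constant, Theorem \ref{t:overlap} shows that the last term is at most half of the left-hand side. This gives the lower bound for $J\ge q$.

For $J<q$ it suffices to show that $w_1\ge c$. Now $w_1=\lim_{t\to\infty}R_N(t)$ is the mean of $G_{V_N}$ at two independent copies of $X$. Theorem \ref{t:local}(b), with $x_1=x_2$ and $t=1/\log N$, gives $\PP[d(X)\ge N/4]\ge c$. So $w_1\ge c$.
\end{proof}

\section{Localization in a wedge -- proofs}\label{sec:loc}

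\subsection{Estimates for a single field}
We use the following standard facts; see \cite{LL,Biskup}.

If $A\subset A'$, the Gibbs--Markov property gives $h^{A'}=h^A+\varphi$, where the \emph{binding field} $\varphi$ is centered Gaussian, independent of $h^A$, and harmonic in $A$. By the symmetry of $\varphi$, for $D\subset A$ and $y\in\R$,
\begin{equation}\label{mono}
\PP\big[\max_Dh^{A'}\ge y\big]\ge\tfrac12\,\PP\big[\max_Dh^A\ge y\big].
\end{equation}

If $A$ is a square of side $s$ and $z$ is at distance at least $\delta s$ from its complement, then $G_A(z,z)=\log_2s+O_\delta(1)$. The sequence $G_{\Lambda(x,2^j)}(x,x)$ is strictly increasing in $j$, and $G_{\Lambda(x,2^j)}(x,x)-j$ converges. If $A$ lies in a half-plane (always taken parallel to an axis) whose complement is at distance $d\ge1$ from $z$, then $G_A(z,z)\le\log_2d+C$.

\begin{lem}\label{l:max}
Let $A_0\subset D\subset A$, where $A_0$ and $A$ are squares with sides in $[2^{s-12},2^{s+12}]$ and $s\ge1$. For every $\gamma\in(-\infty,\beta)$,
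\[
\E\exp\big(\gamma(\max_Dh^A-m_s)\big)\le C_\gamma .
\]
\end{lem}

\begin{proof}
Let $M=\max_Dh^A-m_s$. In our normalization, \cite[Lemma 3.8]{BDZ} gives $\PP[M_N\ge m_{\log_2N}+y]\le Cye^{-\beta y}$ for all $y\ge1$. By \eqref{mono}, which also reduces general squares to dyadic ones, the same bound holds for $\PP[M\ge y]$. This covers $\gamma\ge0$.

By this bound, by the tightness theorem of \cite{BZ} applied in $A_0$, and by \eqref{mono}, there is a constant $y_0$ with $\PP[M\le-y_0]\le3/4$ and $\PP[M\le y_0]\ge7/8$. Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehrhard} says that $y\mapsto\Phi^{-1}(\PP[M\le y])$ is concave. Its slope to the left of $-y_0$ is therefore at least $c$, so $M$ has a Gaussian left tail. (This argument is that of \cite{PV}.) This covers $\gamma<0$.
\end{proof}

\begin{lem}\label{l:harm}
Let $s\ge1/16$. Let $A\supset\Lambda(x,2s)$ be a finite set lying in a half-plane whose complement is within distance $2^{12}s$ of $x$. Let $\varphi=h^A-h^{\Lambda(x,2s)}$ be the binding field, and put
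\[
\Gamma=|\varphi(x)|+\max_{0<|y-x|<s}\frac{s\,|\varphi(y)-\varphi(x)|}{|y-x|},
\]
an empty maximum being zero. Then $\E e^{q\Gamma}\le C_q$ for every $q>0$.
\end{lem}

\begin{proof}
For $|z-x|\le7s/4$ we have $\Var\varphi(z)=G_A(z,z)-G_{\Lambda(x,2s)}(z,z)\le C$. This suffices if $s<4$. Otherwise let $\Pi(y,\cdot)$ be the exit distribution from $\Lambda(x,3s/2)$ of simple random walk started at $y$. The Harnack inequality and the difference estimates for harmonic functions \cite[Section 6.3]{LL} give
\[
|\Pi(y,z)-\Pi(x,z)|\le C\,\frac{|y-x|}s\,\Pi(x,z),\qquad|y-x|<s .
\]
Since $\varphi$ is harmonic, $\Gamma\le C\sum_z\Pi(x,z)|\varphi(z)|$. Jensen's inequality completes the proof.
\end{proof}

\subsection{The concentric decomposition}\label{sec:dec}
Fix $r,x_1,x_2$ as in Theorem \ref{t:local}, and put
\[
x=x_1,\qquad n=\log_2N,\qquad\ell=\lceil\log_2r\rceil+6 .
\]
Then $64r\le2^\ell<128r$ and $\ell<n-5$. For $s\ge\ell$ let
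\[
W(s)=\big(16^{-(s-\ell)}(s/\ell)^3\big)^{1/(1+\rho)}.
\]
Since $4/(1+\rho)=2+2\kappa$,
\begin{equation}\label{target}
(r/N)^2\,\Psi(r)\asymp W(n)\,Q(n-\ell).
\end{equation}

In this subsection we assume that $d(x)\ge2^{\ell+2}$. Define the integer $n_x$ by $2^{n_x+1}\le d(x)<2^{n_x+2}$, and let $k=n_x-\ell\ge1$. Put
\[
D_j=\Lambda(x,2^{\ell+j})\quad(-1\le j\le k),\qquad D_{k+1}=V_N .
\]
Both boxes $\widehat U_a$ lie in $D_{-1}$. The rest of $V_N$ is partitioned into the annuli $A_j=D_j\setminus D_{j-1}$ for $0\le j<k$, and $A_k=V_N\setminus D_{k-1}$.

Write $H=(H^1,H^2)=(h,h_t)$. We call $H$ the \emph{pair field} in $V_N$, and we take maxima of $\R^2$-valued fields coordinatewise. The pair field is a linear image of two independent DGFFs. So the Gibbs--Markov property gives
\[
H=\omega_0+\omega_1+\dots+\omega_{k+1},
\]
where the terms are independent, $\omega_0+\dots+\omega_j$ is the pair field in $D_j$, and $\omega_j$ is harmonic in $D_{j-1}$ for $j\ge1$.

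For $j\ge1$ let $\xi_j=\omega_j(x)$. It has covariance $\sigma_j^2\Sigma$, where $\sigma_j^2=G_{D_j}(x,x)-G_{D_{j-1}}(x,x)$. For $1\le j\le k$,
\[
c\le\sigma_j^2\le C,\qquad T_j:=\sigma_1^2+\dots+\sigma_j^2=j+O(1).
\]

\medskip\noindent\emph{The error terms.}
For $1\le i\le k+1$, apply Lemma \ref{l:harm} with $s=2^{\ell+i-2}$ to both coordinates of $\omega_i$, and let $\Gamma_i$ be the larger of the two resulting variables. It has bounded exponential moments of every order, $|\xi_i|\le\Gamma_i$, and
\begin{equation}\label{osc}
|\omega_i(y)-\xi_i|\le2^{j-i+2}\,\Gamma_i\qquad\text{for }y\in D_j,\quad-1\le j\le i-2 .
\end{equation}
Let $\widehat\Gamma=\sum_{i=1}^{k+1}2^{1-i}\Gamma_i$. Define $\mu_j=m_{\ell+j}$ for $j<k$, $\mu_k=m_n$, and
\[
J_j=\max_{A_j}(\omega_j+\omega_{j+1})-\mu_j\one,\qquad I^a=\max_{U_a}\omega_0^a-m_\ell,\qquad I_*=\max_{D_0}\omega_0-m_\ell\one .
\]
On $A_j$, the field $\omega_j+\omega_{j+1}$ equals the pair field in $D_{j+1}$. Moreover, $A_j$ contains a square whose side is comparable to that of $D_{j+1}$; for $j=k$ this holds because $2^{n_x}\le N/4$. So Lemma \ref{l:max} applies to the coordinates of $J_j$, of $I=(I^1,I^2)$ and of $I_*$. In particular, all these variables have bounded moments of every order.

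We also need the joint bound
\begin{equation}\label{joint}
\E e^{\gamma(I^1+I^2)}\le C_\gamma,\qquad0<\gamma<\beta .
\end{equation}
If $r<16$, then $\omega_0$ is a Gaussian vector of bounded dimension and variance, and \eqref{joint} is clear. If $r\ge16$, the boxes $\widehat U_1$ and $\widehat U_2$ are disjoint and not adjacent. So $\omega_0$ is the sum of independent pair fields in these two boxes and of a binding field. By Lemma \ref{l:harm} with $s=r/16$, the supremum norm of the binding field on $U_1\cup U_2$ has bounded exponential moments of every order. Then \eqref{joint} follows from Lemma \ref{l:max}, independence and H\"older's inequality.

Now set
\[
\chi_j=|J_j|+\Gamma_{j+1}\quad(1\le j\le k),\qquad\chi_0=|J_0|+\Gamma_1+|I|+|I_*|+\Theta,
\]
and define $K$ by \eqref{K}. Here $\Theta\ge0$ is a function of $\omega_0$ with bounded moments of every order. We take $\Theta=0$ for the upper bound, and choose it in Section \ref{sec:lower} for the lower bound. Since $d_i\le d_j+|i-j|$,
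\begin{equation}\label{errK}
\widehat\Gamma\le CK,\qquad\sum_{i\ge j+2}2^{j-i+2}\,\Gamma_i\le CKd_j^{1/8}.
\end{equation}

\medskip\noindent\emph{The walk.}
Let
\[
v=\frac{m_{n_x}-m_\ell}k,\qquad\lambda=\frac v{1+\rho},\qquad b=m_n-m_{n_x},\qquad S_j=\xi_1+\dots+\xi_j-vT_j\one .
\]
For $s\ge6$, the derivative of $m_s$ lies in $[0.9\beta,\beta]$. Hence
\begin{equation}\label{slopes}
0.9\beta\le v\le\beta,\qquad0.9\beta(n-n_x)\le b\le\beta(n-n_x).
\end{equation}

Let $\widetilde\PP$ have density $\prod_{j=1}^k\exp\big(\lambda\one\cdot\xi_j-\lambda^2(1+\rho)\sigma_j^2\big)$ with respect to $\PP$. Under $\widetilde\PP$ the $\omega_j$ are still independent, and $S$ is a centered walk with step covariances $\sigma_j^2\Sigma$. Each factor of the density has bounded moments of every order, so the $\chi_j$ have bounded moments under $\widetilde\PP$ too. Thus Proposition \ref{p:dec} applies under $\widetilde\PP$.

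From \eqref{m} and $\log(n_x/\ell)\le\log(1+k)$ we get $v^2T_k=\beta^2k-3\log(n_x/\ell)+O(1)$. Since $e^{\beta^2}=16$,
\begin{equation}\label{RN}
\frac{d\PP}{d\widetilde\PP}=\exp\Big(-\lambda\one\cdot S_k-\frac{v^2T_k}{1+\rho}\Big)\asymp W(n_x)\,e^{-\lambda\one\cdot S_k}.
\end{equation}

Finally, let $\Delta_j\in\R^2$ be the vector of leads over the $j$-th annulus:
\[
\Delta_j^a=\max_{U_a}H^a-\max_{A_j}H^a,\qquad0\le j\le k .
\]

\begin{lem}\label{l:lead}
We have
\begin{align}
|\Delta_j-S_j|&\le CKd_j^{1/8}\qquad(0\le j<k),\label{lead1}\\
\big|\Delta_k+b\one-S_k-(I-J_k+\xi_{k+1})\big|&\le\widehat\Gamma+C.\label{lead2}
\end{align}
In particular, $|\Delta_k+b\one-S_k|\le CK$.
\end{lem}

\begin{proof}
By \eqref{osc}, $\max_{U_a}H^a$ equals $m_\ell+I^a+\sum_{i=1}^{k+1}\xi_i^a$ up to an error at most $\widehat\Gamma$. On $A_j$ we have $H=\sum_{i\ge j}\omega_i$. So $\max_{A_j}H$ equals $\mu_j\one+J_j+\sum_{i\ge j+2}\xi_i$ up to the second error in \eqref{errK}, which vanishes for $j=k$. Up to these two errors,
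\[
\Delta_j=S_j+I-J_j+\xi_{j+1}+(vT_j+m_\ell-\mu_j)\one .
\]
For $j=k$ the last bracket is $-b+O(1)$, which gives \eqref{lead2}. For $j<k$ it is
\[
O(1)+\frac3{2\beta}\Big[\log\Big(1+\frac j\ell\Big)-\frac jk\log\Big(1+\frac k\ell\Big)\Big].
\]
By concavity, the square bracket is nonnegative. It is at most $\log(1+j)$. It is also at most $\frac{k-j}k\log(1+\frac k\ell)\le\log(1+k-j)$. Hence it is at most $\log d_j$, and \eqref{lead1} follows.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{t:local}(a)]
Let $E=\{X\in U_1,\ X_t\in U_2\}$, and put $\gamma_0=\beta/(1+e^{-1/\vare})<\beta$.

Suppose first that $d(x)\ge2^{\ell+2}$. On $E$, all the leads $\Delta_j^a$ are nonnegative. Put $Z=\Delta_k^1+\Delta_k^2\ge0$. By \eqref{lead2},
\[
e^{-\lambda\one\cdot S_k}\le Ce^{-2\lambda b}\,e^{-\lambda Z}\,F,\qquad F=\exp\big(\lambda\one\cdot(I-J_k+\xi_{k+1})+2\lambda\widehat\Gamma\big).
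\]
Let $y=\lfloor K+Z\rfloor\ge1$. By Lemma \ref{l:lead}, the event $\cA(C(y+b))$ occurs on $E$. Since $(1+Z)K\ge y$, we also have $e^{-\lambda Z}\le CK^{36}y^{-36}$. Summing over the values of $y$ and using \eqref{RN}, we obtain
\begin{equation}\label{upsum}
\PP[E]\le C\,W(n_x)\,e^{-2\lambda b}\sum_{y\ge1}y^{-36}\,\widetilde\E\big[FK^{36};\cA(C(y+b))\big].
\end{equation}

By convexity, $e^{2\lambda\widehat\Gamma}\le1+\sum_{i\ge1}2^{-i}e^{4\lambda\Gamma_i}$. Hence $F\le F_0+\sum_{i\ge1}2^{-i}F_i$, where
\[
F_0=e^{\lambda\one\cdot(I-J_k+\xi_{k+1})},\qquad F_i=F_0\,e^{4\lambda\Gamma_i}.
\]
Each $F_i$ depends only on $\omega_0,\omega_i,\omega_k,\omega_{k+1}$. The coordinates of $-J_k$ and $\xi_{k+1}$, and the $\Gamma_i$, have bounded exponential moments of every positive order. Since $\lambda\le\gamma_0<\beta$, \eqref{joint} and H\"older's inequality show that the $F_i$ are bounded in $L^p(\widetilde\PP)$ for some $p=p(\vare)>1$. Applying Proposition \ref{p:dec}(a) in \eqref{upsum} gives
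\begin{equation}\label{uploc}
\PP[E]\le C\,W(n_x)\,Q(k)\,(1+b)^{34}\,e^{-2\lambda b}.
\end{equation}

It remains to replace $n_x$ by $n$. With $s=n-n_x$, we have
\[
W(n_x)\le e^{\beta^2s/(1+\rho)}\,W(n),\qquad Q(k)\le C(1+s)^3\,Q(n-\ell).
\]
By \eqref{slopes}, $b\le\beta s$ and $2\lambda b\ge1.62\,\beta^2s/(1+\rho)$. So \eqref{uploc} is at most $CW(n)Q(n-\ell)$, which is the claim by \eqref{target}.

Suppose now that $d(x)<2^{\ell+2}$. Here one field is enough. Define $D_{-1}$ and $D_0$ as before, and let $M'=\max_{D_{-1}\cap V_N}h$ and $A=V_N\cup D_0$. For $0<\gamma'<\beta$, the Gibbs--Markov property and Jensen's inequality give
\[
\E e^{\gamma'M'}\le\E\exp\big(\gamma'\max_{D_{-1}}h^A\big)\le C_{\gamma'}\,e^{\gamma'm_\ell}.
\]
For the second inequality, write $h^A=h^{D_0}+\varphi$ and apply Lemma \ref{l:max} to $h^{D_0}$ and Lemma \ref{l:harm}, with $s=2^{\ell-1}$, to $\varphi$.

Fix $\gamma\in(\gamma_0,\beta)$. On $E$ we have $M'=M_N$. By H\"older's inequality and the negative exponential moments in Lemma \ref{l:max},
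\[
\PP[E]\le\E e^{\gamma(M'-M_N)}\le Ce^{-\gamma(m_n-m_\ell)}\le C\,16^{-(n-\ell)\gamma/\beta}\,(1+n-\ell)^{3/2}.
\]
Now $W(n)\ge16^{-(n-\ell)\gamma_0/\beta}$ and $Q(n-\ell)\ge c(1+n-\ell)^{-3}$. So $\PP[E]\le CW(n)Q(n-\ell)$ in this case as well.
\end{proof}

\subsection{The lower bound}\label{sec:lower}
Entropic repulsion will produce points of $U_1$ and $U_2$ which are within a constant of the maxima of $H^1$ and $H^2$. We then raise each field around its own point. Raising just one of the two fields at a single site would cost order $1/t$ in the exponent. We therefore spread the shift over all the scales below $r$, which brings the cost down to order $1/(t\ell)$.

Let $\cE(f,g)=\sum_{y,z}f(y)\,G_{D_0}^{-1}(y,z)\,g(z)$ be the Dirichlet form for functions supported in $D_0$. The density of $\omega_0$ is proportional to $\exp(-\frac12\cE_\rho(\omega_0,\omega_0))$, where
\[
\cE_\rho(f,g)=\frac{\cE(f^1-\rho f^2,g^1)+\cE(f^2-\rho f^1,g^2)}{1-\rho^2}.
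\]
Let $y_a$ be the maximizer of $\omega_0^a$ in $U_a$, and define $g=(g^1,g^2)$ by
\[
g^a=\frac{G_{\widehat U_a}(y_a,\cdot)}{G_{\widehat U_a}(y_a,y_a)} .
\]
The function $g^a$ is supported in $\widehat U_a$, takes values in $[0,1]$, and equals $1$ at $y_a$. Moreover,
\begin{equation}\label{energy}
\cE(g^a,g^a)=1/G_{\widehat U_a}(y_a,y_a)\le C/\ell .
\end{equation}

\begin{lem}\label{l:shift}
Suppose that $x_1=x_2$ or $t\lo r\ge\vare$. Then $\cE_\rho(g,g)\le C$, and $\Theta:=|\cE_\rho(\omega_0,g)|$ has bounded moments of every order.
\end{lem}

\begin{proof}
If $x_1=x_2$, then $r=1$, and $g^1=g^2$ is the indicator of $x$. In this case $\cE_\rho(f,g)=\cE(f^1+f^2,g^1)/(1+\rho)$, and both claims are clear.

Otherwise $(1-\rho^2)\ell\ge c$. The first claim then follows from \eqref{energy} and the Cauchy--Schwarz inequality. For the second, write $\omega_0^2=\rho\,\omega_0^1+\sqrt{1-\rho^2}\,\omega'$, where $\omega'$ is a DGFF in $D_0$ independent of $\omega_0^1$. Then
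\[
\frac{\cE(\omega_0^1-\rho\,\omega_0^2,\,g^1)}{1-\rho^2}=\cE(\omega_0^1,g^1)-\frac{\rho\,\cE(\omega',g^1)}{\sqrt{1-\rho^2}} .
\]
The function $g^1$ depends only on $\omega_0^1$. Given $\omega_0^1$, the last term is thus a centered Gaussian variable with variance at most $\cE(g^1,g^1)/(1-\rho^2)\le C$. There are at most $4^\ell$ possible values of $y_1$. So $|\cE(\omega_0^1,g^1)|$ is at most the largest absolute value of $4^\ell$ centered Gaussian variables of variance at most $C/\ell$, and it has bounded moments. The other half of $\cE_\rho(\omega_0,g)$ is treated in the same way, with the two coordinates exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}(b)]
Since $d(x)\ge N/4$, Section \ref{sec:dec} applies, with $n-n_x<4$ and $b\le C$. We use the variable $\Theta$ of Lemma \ref{l:shift} in the definition of $\chi_0$. Let
\[
\cG=\cR\cap\{K\le K_0\},
\]
with $K_0$ given by Proposition \ref{p:dec}(b) under $\widetilde\PP$. On $\cG$ we have $|S_k|\le1$. Hence, by \eqref{RN} and \eqref{target},
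\begin{equation}\label{good}
\PP[\cG]\ge c\,W(n_x)\,Q(k)\ge c\,(r/N)^2\,\Psi(r).
\end{equation}

On $\cG$, the inner envelope dominates the errors in Lemma \ref{l:lead}. For every $j$ and $a$,
\[
\Delta_j^a\ge\eta\,d_j^{1/4}-3-b-CK_0\,d_j^{1/8}\ge-C .
\]
Furthermore, by \eqref{osc} and \eqref{errK},
\[
\max_{D_{-1}}H^a-H^a(y_a)\le|I_*|+|I|+2\widehat\Gamma\le C .
\]
Since $U_a\subset D_{-1}$, there is therefore a constant $L$ such that, on $\cG$,
\begin{equation}\label{near}
H^a(y_a)>\max_{V_N}H^a-L,\qquad a=1,2 .
\end{equation}

Let $\mathcal T$ be the map which replaces $\omega_0$ by $\omega_0+Lg$ and leaves $\omega_1,\dots,\omega_{k+1}$ unchanged. It raises $H^a(y_a)$ by $L$ and does not change $H^a$ outside $\widehat U_a$. By \eqref{near}, every configuration in $\mathcal T(\cG)$ satisfies $X\in\widehat U_1$ and $X_t\in\widehat U_2$.

Since $g^a$ is maximal at $y_a$, the map $\mathcal T$ preserves the pair $(y_1,y_2)$. On each set where this pair is constant, $\mathcal T$ is a translation. So $\mathcal T$ is injective and preserves Lebesgue measure in the variable $\omega_0$, and
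\[
\PP[\mathcal T(\cG)]=\E\Big[\exp\Big(-L\,\cE_\rho(\omega_0,g)-\frac{L^2}2\,\cE_\rho(g,g)\Big);\ \cG\Big].
\]
On $\cG$ we have $\Theta\le K_0$, and $\cE_\rho(g,g)\le C$ by Lemma \ref{l:shift}. Hence $\PP[\mathcal T(\cG)]\ge c\,\PP[\cG]$, and \eqref{good} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABK} L.-P. Arguin, A. Bovier and N. Kistler, \emph{Genealogy of extremal particles of branching Brownian motion}, Comm. Pure Appl. Math. 64 (2011).
\bibitem{Biskup} M. Biskup, \emph{Extrema of the two-dimensional discrete Gaussian free field}, lecture notes, arXiv:1712.09972.
\bibitem{BL1} M. Biskup and O. Louidor, \emph{Extreme local extrema of two-dimensional discrete Gaussian free field}, Comm. Math. Phys. 345 (2016).
\bibitem{BL2} M. Biskup and O. Louidor, \emph{Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field}, Adv. Math. 330 (2018).
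\bibitem{BDG} E. Bolthausen, J.-D. Deuschel and G. Giacomin, \emph{Entropic repulsion and the maximum of the two-dimensional harmonic crystal}, Ann. Probab. 29 (2001).
\bibitem{Borell} C. Borell, \emph{Geometric bounds on the Ornstein--Uhlenbeck velocity process}, Z. Wahrsch. Verw. Gebiete 70 (1985).
\bibitem{Bramson} M. Bramson, \emph{Maximal displacement of branching Brownian motion}, Comm. Pure Appl. Math. 31 (1978).
\bibitem{BDZ} M. Bramson, J. Ding and O. Zeitouni, \emph{Convergence in law of the maximum of the two-dimensional discrete Gaussian free field}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{BZ} M. Bramson and O. Zeitouni, \emph{Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field}, Comm. Pure Appl. Math. 65 (2012).
\bibitem{Cator} E. A. Cator, \emph{Local maxima of two dependent Brownian motions never coincide}, arXiv:1207.2653.
\bibitem{Cha1} S. Chatterjee, \emph{Chaos, concentration, and multiple valleys}, arXiv:0810.4221.
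\bibitem{Cha2} S. Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.
\bibitem{DSW} D. Denisov, A. Sakhanenko and V. Wachtel, \emph{First-passage times for random walks with nonidentically distributed increments}, Ann. Probab. 46 (2018).
\bibitem{DW} D. Denisov and V. Wachtel, \emph{Random walks in cones}, Ann. Probab. 43 (2015).
\bibitem{Ding} J. Ding, \emph{Exponential and double exponential tails for maximum of two-dimensional discrete Gaussian free field}, Probab. Theory Related Fields 157 (2013).
\bibitem{DZ} J. Ding and O. Zeitouni, \emph{Extreme values for two-dimensional discrete Gaussian free field}, Ann. Probab. 42 (2014).
\bibitem{Ehrhard} A. Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. 53 (1983).
\bibitem{KKMO} S. Khot, G. Kindler, E. Mossel and R. O'Donnell, \emph{Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?}, SIAM J. Comput. 37 (2007).
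\bibitem{KPW} E. de Klerk, D. V. Pasechnik and J. P. Warners, \emph{On approximate graph colouring and MAX-$k$-CUT algorithms based on the $\vartheta$-function}, J. Comb. Optim. 8 (2004).
\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{PZ} M. Pain and O. Zindy, \emph{Two-temperatures overlap distribution for the 2D discrete Gaussian free field}, arXiv:1811.08313.
\bibitem{PV} G. Paouris and P. Valettas, \emph{A Gaussian small deviation inequality for convex functions}, Ann. Probab. 46 (2018).
\bibitem{Pitt} L. D. Pitt, \emph{Positively correlated normal variables are associated}, Ann. Probab. 10 (1982).
\bibitem{Spitzer} F. Spitzer, \emph{Some theorems concerning 2-dimensional Brownian motion}, Trans. Amer. Math. Soc. 87 (1958).
\end{thebibliography}

\end{document}
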